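\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Exact scaling laws at the spin density wave critical point of heavy fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the low temperature scaling laws of the interacting Hertz model in three dimensions, for one and two component order parameters, any dynamic exponent $z>1$ and fixed weak coupling. The N\'eel line has shift exponent $z/(z+1)$, while the coherence line has crossover exponent $z/2$. The amplitude of the N\'eel line and the scaling functions of the free energy and susceptibility are obtained exactly in the coupling, in terms of three ground state constants. Hyperscaling holds on both sides of the coherence line, and the exponents of the thermal transition do not enter the non-Fermi liquid susceptibility. We also obtain the local spin spectrum and the resulting Born resistivity.
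\end{abstract}
\maketitle

\section{Introduction}

Pressure or alloying can drive the N\'eel temperature of a heavy fermion metal to zero. If $\delta$ is the distance to this quantum critical point, the phase diagram contains a N\'eel line $T_N\propto|\delta|^\psi$ for $\delta<0$ and a coherence line $T_c\propto\delta^{\nu z}$ for $\delta>0$. Between them the metal is not a Fermi liquid.

Continentino \cite{C96} proposed a scaling theory for the case $\psi\neq\nu z$ and drew three conclusions from it. An analytic expansion of the flow equations gives $\psi=1$. The exponents of the thermal transition enter the power laws at $\delta=0$. The hyperscaling relation $2-\alpha=\nu(d+z)$ fails below the coherence line. His later work adopts $\psi=z/(d+z-2)$ and keeps the second conclusion \cite{C11}.

That value of $\psi$ comes from the action of Hertz \cite{Hertz}, treated self-consistently by Moriya \cite{Moriya} and with the renormalization group by Millis \cite{Millis}. Sachdev developed a systematic expansion of the crossover functions \cite{Sachdev}, and Zhu {\em et al.} worked out the thermodynamics \cite{Zhu}. The exponents and functional forms found below were predicted in these works. The calculations are truncations or formal expansions without error bounds, and they break down close to the N\'eel line itself.

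Rigorous results above the upper critical dimension concern bulk critical behavior \cite{AF,Sakai,BHH}, the quantum Ising model at a fixed temperature \cite{Bj}, and tori that are finite in every direction and so have no transition \cite{torus}. We know of no proof of the finite temperature laws for a damped order parameter.

In this paper we give such a proof, and we identify the amplitudes exactly at fixed coupling. The method compares the system at temperature $T$ with the interacting ground state through exact identities for random paths. Temperature acts through the paths that wind around the imaginary time circle. We show that their effect factorizes into ground state response functions.

\section{Model and Scaling Laws}

We take $d=3$ and discretize space and imaginary time, which fixes the ultraviolet cutoff. A site is $x=(\mathbf x,\tau)\in\mathbb Z^3\times\mathbb Z_N$, with $T=1/N$ and $N$ even. At $T=0$ the ring $\mathbb Z_N$ becomes $\mathbb Z$. The order parameter $\phi_x$ has $n=1$ or $2$ components, and $\varrho_x=|\phi_x|^2/2$. The action is
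\begin{equation}
\mathcal S=\tfrac12(\phi,\epsilon\phi)+\sum_x\left(r\varrho_x+\lambda\varrho_x^2\right),\qquad
\epsilon(\mathbf q,\omega)=\sum_{i=1}^3 2(1-\cos q_i)+\left|2\sin\frac\omega2\right|^{\sigma}.
\label{action}
\end{equation}
Throughout,
\[
z>1,\qquad \sigma=2/z,\qquad \theta=1+1/z,\qquad\text{so that}\quad \sigma<\theta<2 .
\]
The case $z=2$ is the Landau damped antiferromagnet. The off-diagonal elements of $-\epsilon$ are $1$ between spatial neighbors and
\[
J(\tau)=\frac{\sin(\pi/z)}{\pi}\int_0^1 s^{|\tau|-1-1/z}(1-s)^\sigma\,ds
\]
along the time axis, summed over periods when $T>0$.

Infinite volume is reached through boxes outside which $\phi=0$. Let $G_T(x)=\langle\phi^1_0\phi^1_x\rangle$ and $\chi_T=\sum_xG_T(x)$. Quantities without the label $T$ refer to $T=0$. The N\'eel line is $r_c(T)=\inf\{r:\chi_T<\infty\}$. We put $r_c=r_c(0)$ and $\delta=r-r_c$. The free energy density obeys $\partial f/\partial\delta=\langle\varrho_0\rangle$.

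Three ground state constants are defined by
\begin{equation}
a=\lim_{\delta\downarrow0}\frac{d\chi^{-1}}{d\delta},\qquad
Z=\lim_{\delta\downarrow0}\frac1{6\chi^2}\sum_x|\mathbf x|^2G(x),\qquad
\lambda_R=-\lim_{\delta\downarrow0}\frac{\chi_4}{6\chi^4}.
\label{const}
\end{equation}
Here $\chi_4$ is the nonlinear susceptibility, that is, the connected four point function of $\phi^1$ summed over three of its arguments. We also need the Gaussian local correlation at times $s\ne0$,
\begin{equation}
\mathcal G(\mu,s)=\int\frac{d^3q\,d\omega}{(2\pi)^4}\frac{e^{i\omega s}}{\mu+q^2+|\omega|^\sigma}
=\int_0^\infty\frac{dx}{\pi}\,\mathcal A_\mu(x)e^{-x|s|},\qquad
\mathcal A_\mu(x)=\frac{{\rm Im}\,(\mu+e^{i\pi/z}x^\sigma)^{1/2}}{4\pi}.
\label{gauss}
\end{equation}
With $\delta_+=\max(\delta,0)$, set
\[
X(\mu)=\sum_{j\neq0}\mathcal G(\mu,j),\qquad W(\delta,T)=Z^{-3/2}\,T^\theta X\!\left(\frac{a\delta_+}{T^\sigma}\right).
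\]
In particular $X(0)=\Gamma(\theta)\zeta(\theta)\sin(\pi/2z)/2\pi^2$.

\medskip\noindent{\bf Theorem.} {\em For each $z>1$ there is $\lambda_0>0$ such that the following holds for $n=1,2$ and fixed $0<\lambda\le\lambda_0$. The limits (\ref{const}) exist, and $a$, $Z$ and $\lambda_R/\lambda$ are $1+O(\lambda)$. As $T\to0$,
\begin{equation}
r_c-r_c(T)=\frac{(n+2)\lambda_RX(0)}{aZ^{3/2}}\;T^{1+1/z}\,[1+o(1)].
\label{R1}
\end{equation}
For every $M$, uniformly in $0\le\delta\le MT^\sigma$,
\begin{align}
\frac{\partial}{\partial\delta}\left[f(\delta,T)-f(\delta,0)\right]&=\frac n2\,a\,W(\delta,T)\,[1+o(1)],\label{R2}\\
\chi_T^{-1}(\delta)-\chi^{-1}(\delta)&=(n+2)\lambda_R\,W(\delta,T)\,[1+o(1)].\label{R3}
\end{align}
Uniformly in $\delta\le0$,}
\begin{equation}
\chi_T^{-1}(\delta)=\left[a\delta+(n+2)\lambda_RW(0,T)\right]_++o(T^\theta).
\label{R4}
\end{equation}

Sections III to VI contain the proof. The letters $C$ and $c$ denote positive constants. Those which restrict $\lambda_0$ depend only on $z$.

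\section{Random Walk Equations}

This section holds at any $T\geq0$, and we omit the label $T$.

An {\em environment} is a function $m\ge0$ on the sites. It replaces $\varrho_x$ by $\varrho_x+m_x$ in the potential, and hence $r$ by $r+2\lambda m_x$. Let $\mathcal Z(m)$, $G^m(x,y)$ and $\varrho_x(m)=\frac n2G^m(x,x)$ be the resulting partition function, correlation function and mean of $\varrho_x$. With $\partial_u=\partial/\partial m_u$, define
\[
U_v(m)=-\partial_v\ln\mathcal Z(m)=r+2\lambda\,[m_v+\varrho_v(m)].
\]
Let $\xi$ be the continuous time random walk with generator $-\epsilon$, killed on leaving the box. Let $t^s_u$ be the time it has spent at $u$ up to time $s$. We define a measure on the total local time $t$ by
\begin{equation}
P^m_{xy}[F(t)]=\int_0^\infty d\ell\;\mathbb E_x\!\left[\one_{\xi_\ell=y}\,F(t^\ell)\,
e^{-\int_0^\ell U_{\xi_s}(m+t^s)\,ds}\right].
\end{equation}
The exponential equals $\mathcal Z(m+t^\ell)/\mathcal Z(m)$. Reversing the path therefore gives $P^m_{xy}=P^m_{yx}$.

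We use three published facts.

(a) {\em Random walk representation} \cite{BFS}. One has $G^m(x,y)=P^m_{xy}[1]$. The function $\langle\phi^i_x\phi^j_y\phi^k_u\phi^l_v\rangle_m$ equals $\one_{i=j}\one_{k=l}P^m_{xy}[G^{m+t}(u,v)]$ plus the two other pairings. Higher moments have the analogous representation.

(b) {\em Griffiths--Ginibre inequality} \cite{Gin}. For $n=1,2$, products of scalar products $\phi_x\cdot\phi_y$ are positively correlated. Their means therefore decrease with $m$ and $r$, and increase with the box.

(c) {\em Reflection positivity} \cite{RP}. This holds because $J$ is a positive superposition of exponentials. Suppose $\chi<\infty$. At $T=0$, the Fourier transform of $G$ in any three coordinates is nonnegative and nonincreasing in the modulus of the fourth. At $T>0$ one has the infrared bound $0\le\hat G\le1/\epsilon$. The latter is proved on tori, which have the same limit as boxes when $\chi<\infty$, by the Simon--Lieb inequality \cite{SL,BFS}.

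Cutting a path at a visit to $u$ gives
\begin{equation}
P^m_{xy}[t_uF(t)]=\int P^m_{xu}(dt_1)\,P^{m+t_1}_{uy}(dt_2)\,F(t_1+t_2),
\qquad P^m_{xy}[t_u]\le G^m(x,u)G^m(u,y).
\label{cut}
\end{equation}
Next let $G$ and $P$ be built from arbitrary rates $U_v(\cdot)$. Let $G'$ be built from other rates $U'_v(\cdot)$, and $G'^{\,t}$ from $U'_v(t+\cdot)$. Weight a path with $U$ before time $s$ and with $U'$ afterwards, and integrate the derivative in $s$. The result is our basic equation,
\begin{equation}
G'(x,y)=G(x,y)-\sum_vP_{xv}\!\left[\big(U'_v(t)-U_v(t)\big)\,G'^{\,t}(v,y)\right].
\label{duh}
\end{equation}
Its infinitesimal form is
\begin{equation}
-\partial_uG^m(x,y)=\sum_vP^m_{xv}\left[\partial_uU_v(m+t)\,G^{m+t}(v,y)\right].
\label{inf}
\end{equation}
By (b), $\partial_uU_v\le2\lambda\one_{u=v}$. Hence
\begin{equation}
0\le-\partial_uG^m(x,y)\le2\lambda\, G^m(x,u)G^m(u,y),\qquad
|\partial_uU_v|\le R(u-v),
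\label{lip}
\end{equation}
where $R(u)=2\lambda\one_{u=0}+2n\lambda^2G(u)^2$.

Suppose $r$ is lowered by $\kappa$ on a set with indicator $b$, and call the resulting matrix $G_\kappa$. Then, element by element,
\begin{equation}
G_\kappa\le G_0+\kappa\,G_0\,b\,G_\kappa,\qquad
\frac{dG_\kappa}{d\kappa}\ge G_\kappa\,[\,b-(n+2)\lambda B\,]\,G_\kappa ,\qquad B=\sup_v\sum_ub_uG_\kappa(u,v)^2 .
\label{ric}
\end{equation}
The first inequality is Eq.~(\ref{duh}) with $U-U'\le\kappa b$. The second is a skeleton inequality \cite{BFSo}. To obtain it, insert in Eq.~(\ref{inf}) the two consequences of Eq.~(\ref{lip}),
\[
\partial_uU_v\ge2\lambda\left[\one_{u=v}-n\lambda G_\kappa(u,v)^2\right],\qquad
G_\kappa^t(v,y)\ge G_\kappa(v,y)-2\lambda\sum_ut_uG_\kappa(v,u)G_\kappa(u,y),
\]
and use Eq.~(\ref{cut}).

For $b\equiv1$ and $\kappa\chi<1$, these inequalities give
\begin{equation}
G\big|_{r-\kappa}\le\sum_{j\ge0}\kappa^j\,G^{*(j+1)}\big|_r\,,\qquad
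1-(n+2)\lambda\|G\|_2^2\le\frac{d\chi^{-1}}{dr}\le1 .
\label{res}
\end{equation}
Thus $\chi^{-1}$ is continuous in $r$, also where it vanishes. For $r>0$ we have $G\le(r+\epsilon)^{-1}$, since $U\ge r$.

These relations are derived in a finite box. They pass to infinite volume when $\|G\|_2<\infty$. Indeed the weight of each path converges by (b). The paths which leave a finite set $V$ have weight at most $\sum_{u\in V,v\notin V}G(x,u)|\epsilon_{uv}|G(v,y)$, and this vanishes as $V$ grows.

For $\chi<\infty$ we also use paths with a free end,
\begin{equation}
E^m_x=\chi^{-1}\sum_yP^m_{xy},\qquad e_x(m)=E^m_x[1]\le1 .
\end{equation}
Equations (\ref{cut}) and (\ref{lip}) give
\begin{equation}
E^m_x[t_u]\le G(u-x),\qquad 0\le-\partial_ue_x(m)\le2\lambda G(u-x).
\label{elip}
\end{equation}

Finally define an operator on functions of a site and an environment,
\[
(\mathcal LF)(x,m)=\sum_vP^m_{xv}\left[\big(U_v(t)-U_v(m+t)\big)F(v,t)\right].
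\]
Apply Eq.~(\ref{duh}) to the rates $U(m+\cdot)$ and $U(\cdot)$. It states that $F(x,m)=G^m(x,y)$ solves $F=G(\cdot,y)+\mathcal LF$. Summing over $y$,
\begin{equation}
e=1+\mathcal Le .
\label{elace}
\end{equation}
The bracket in $\mathcal L$ has modulus at most $(R*m)(v)$. Consider finitely supported $m$ and the norm $\sup|F(x,m)|/\|m\|_1$. If $F$ is bounded, $\mathcal LF$ has finite norm. By Eq.~(\ref{cut}), the norm of $\mathcal L$ is at most $\|R\|_1\|G\|_2^2$, even when the bracket is replaced by its modulus. This is $O(\lambda)$ if $\|G\|_2\le C$. Iterating $\mathcal L$ gives a form of the lace expansion \cite{BS} of Brydges, Helmuth and Holmes \cite{BHH}.

\section{The Gaussian Fixed Point}

In this section $T=0$ and $r>r_c$. Put
\[
[x]=1+|\mathbf x|+|\tau|^{1/z},\qquad g(x)=[x]^{-1-z}.
\]
There are of order $L^{3+z}$ sites with $[x]\le L$. Summing over dyadic shells shows that $\sum g^2<\infty$, that $\sum[x]^jg^3<\infty$ for $j<2z$, and that
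\begin{equation}
g^2*g^2\le Cg^2,\qquad g*g\le C[x]^{1-z},\qquad
\sum_{[u]\ge L}g(u)^2g(y-u)\le C\left(L^{1-z}+[y]^{1-z}\right)g(y).
\label{conv}
\end{equation}

\subsection{Decay of correlations}

We first show that there is $K_0=K_0(z)$ such that, for small $\lambda$,
\begin{equation}
G\le K_0\,g\qquad(r\ge r_c).
\label{decay}
\end{equation}
The bootstrap follows Ref.~\cite{BHH}, whose theorem assumes finite range couplings. The use of monotonicity to return to real space follows Ref.~\cite{Sokal}.

Assume $G\le2K_0g$. By the Schwarz inequality and Eq.~(\ref{conv}), $\sum_ug(x-u)g(u-v)g(u)^2\le Cg(x)g(v)$. So if $|F(x,m)|\le g(x)\sum_um_ug(u)^2$, then
\[
|\mathcal LF(x,m)|\le Cg(x)\sum_v(R*m)(v)\,g(v)^2\le C\lambda\,g(x)\sum_um_ug(u)^2 .
\]
The last bound also holds for $\mathcal LF$ when $F=\one_{x=0}$. Iterating $\mathcal L$ we find, for finitely supported $m$,
\begin{equation}
G^{m_0+m}(x,y)=\sum_u\Psi(x,u)\,G^{m_0}(u,y),\qquad
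|\Psi(x,u)-\one_{x=u}|\le C\lambda\,g(x-u)\,(m*g^2)(u).
\label{lace}
\end{equation}
We have included an arbitrary background $m_0$, since all bounds used are uniform in the environment. The kernel $\Psi$ depends on $m$ and $m_0$.

Integration by parts in $\phi_x^1$ gives
\[
(\epsilon G)(x,y)+U_x(0)G(x,y)-\partial_xG^m(x,y)\big|_{m=0}=\one_{x=y}.
\]
In Eq.~(\ref{lace}) take $m_0=0$ and $m=h\one_x$. Let $h\downarrow0$ along a subsequence on which the difference quotients of $\Psi$ converge. This yields
\begin{equation}
1/\hat G(k)=\chi^{-1}+\epsilon(k)+\hat\Pi(k)-\hat\Pi(0),\qquad|\Pi|\le C\lambda g^3 .
\label{dyson}
\end{equation}
The equation itself shows that $\Pi$ has the lattice symmetries. Take $\lambda$ so small that $|\Pi|\le g^3$ and $|\hat\Pi(k)-\hat\Pi(0)|\le\epsilon(k)/2$. Let $j_0=\lfloor z\rfloor+1$, so that $z<j_0<2z$. Then
\begin{equation}
|\hat G(\mathbf q,0)-\hat G(\mathbf q,\omega)|\le\frac{C|\omega|^\sigma}{q^2(q^2+|\omega|^\sigma)},\qquad
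|\partial_{q_1}^j\hat G|\le C\epsilon^{-1-j/2}\quad(j\le j_0),
\label{four}
\end{equation}
with constants independent of $K_0$.

Let $h(\tau,\mathbf q)$ be the spatial Fourier transform of $G$. By (c), for $\tau\ge1$,
\[
c\,\tau h(\tau,\mathbf q)\le\sum_{\tau'}\left[1-\cos(\tau'/\tau)\right]h(\tau',\mathbf q)=\hat G(\mathbf q,0)-\hat G(\mathbf q,1/\tau).
\]
Integration over $\mathbf q$ gives $G(x)\le C|\tau|^{-\theta}$.

Now let $h(x_1,k_\perp)$ be the transform in all coordinates except $x_1$, and $\epsilon_\perp=\epsilon|_{q_1=0}$. Take a smooth bump $\varphi\ge0$ supported in $(\frac12,1)$. The Fourier transform of $\varphi(\cdot/l)$ has bounded $L^1$ norm. For large $l$ and $j=0$ or $j_0$, fact (c) then gives
\[
l^{1+j}h(l,k_\perp)\le C\sum_{x_1}\varphi(x_1/l)\,x_1^j\,h(x_1,k_\perp)\le C\sup_{q_1}|\partial^j_{q_1}\hat G|\le C\epsilon_\perp^{-1-j/2}.
\]
The set $\epsilon_\perp\le\kappa^2$ has volume $O(\kappa^{2+z})$. Use $j=0$ where $\epsilon_\perp\le l^{-2}$ and $j=j_0$ elsewhere. Integration gives $G(x)\le C|x_1|^{-1-z}$.

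Together with $G\le\int2/\epsilon$, these bounds give $G\le K_0g$ with a constant depending only on $z$. This defines $K_0$.

The same argument with $\Pi=0$ applies to $(r+\epsilon)^{-1}$, so $G\le K_0g$ for $r>0$. It remains to see that $K(r)=\sup G/g$ cannot jump as $r$ decreases. It is nonincreasing, and it is right continuous as a supremum of continuous finite volume functions. Moreover $G^{*(j+1)}\le(j+1)^{2+z}\chi^jK g$, because one of the $j+1$ steps covers a fraction $1/(j+1)$ of $[x]$. By Eq.~(\ref{res}), $K$ is then left continuous for $r>r_c$.

This proves Eq.~(\ref{decay}). Equation (\ref{res}) now shows that $r_c$ is finite and
\begin{equation}
(1-C\lambda)\,\delta\le\chi^{-1}\le\delta .
\label{mf}
\end{equation}

\subsection{Long time behavior}

As $r\downarrow r_c$, $G$ converges in $\ell^2$. By Eq.~(\ref{dyson}), all subsequential limits of $\hat\Pi(k)-\hat\Pi(0)$ then agree. Dominated convergence shows that $Z=1-\frac16\lim\sum|\mathbf x|^2\Pi(x)$ exists, and that as $k\to0$ and $r\downarrow r_c$
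\[
1/\hat G=\chi^{-1}+Zq^2+|\omega|^\sigma+o(q^2+|\omega|^\sigma).
\]
We claim that for fixed $\mathbf x$
\begin{equation}
N^\theta G(\mathbf x,\tau)\to Z^{-3/2}\mathcal G(\mu,s)
\qquad\text{if } N\to\infty,\quad\tau/N\to s\neq0,\quad N^\sigma/\chi\to\mu<\infty .
\label{long}
\end{equation}
Sum $G(\mathbf x,\tau)$ against $\varphi(\tau/N)$, with $\varphi$ smooth and compactly supported in $(0,\infty)$. Since $\varphi(0)=0$, we may replace $\hat G(\mathbf q,\omega)$ by $\hat G(\mathbf q,\omega)-\hat G(\mathbf q,0)$. Rescale $\omega$ by $N$ and $\mathbf q$ by $N^{1/z}$. The first bound in Eq.~(\ref{four}) gives dominated convergence, so Eq.~(\ref{long}) holds weakly in $s$. By (c), both $G(\mathbf 0,\tau)$ and $G(\mathbf 0,\tau)-G(\mathbf x,\tau)$ are monotone in $\tau>0$. The limit is continuous, so the convergence is locally uniform.

\subsection{Identities for the response functions}

We now write $d\chi^{-1}/dr$ and $\Lambda=-\chi_4/6\chi^4$ in terms of paths. Define
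\[
\Theta(x,m)=\chi^{-2}\sum_{u,v}{\rm Cov}_m(\varrho_x,\phi^1_u\phi^1_v),\qquad
\Phi(x,m)=E^m_x[e_x(m+t)],
\]
\[
(AF)(x,m)=\sum_vP^m_{xv}\left[F(v,m+t)\,G^{m+t}(v,x)\right].
\]
Then $\Theta(0,0)=d\chi^{-1}/dr$, and $0\le\Theta\le1$ by Eq.~(\ref{lip}). In the supremum norm $\|A\|\le\|G\|_2^2$. For a path with local time $t$,
\begin{equation}
Y(m,t)\equiv\chi^{-2}\sum_{u,v}\left[G^m(u,v)-G^{m+t}(u,v)\right]=2\lambda\int_0^\ell\Theta(\xi_s,m+t^s)\,ds .
\end{equation}
Fact (a) gives $\Theta=\Phi-\frac n2P^m_{xx}[Y]$ and $\Lambda=E_0[Y(0,t)]/2\chi$. Cut the path at time $s$, and in the second formula reverse its first part. We get
\begin{equation}
\Theta=(1+n\lambda A)^{-1}\Phi,\qquad
\Lambda=\lambda\,E_0\left[\Theta(0,t)\,e_0(t)\right].
\label{id1}
\end{equation}
With Eq.~(\ref{elip}), these show that $\Theta(0,0)$ and $\Lambda/\lambda$ are $1+O(\lambda)$.

There is a second expression for each of $\Phi$ and $\Lambda$. Apply Eq.~(\ref{duh}) to the rates $U(m+\cdot)$ and $U(m+t+\cdot)$ and sum over the starting point. This gives
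\[
e_x(m+t)=e_x(m)-\sum_v\int E^m_v(dt')\,\big[U_v(m+t+t')-U_v(m+t')\big]\,G^{m+t+t'}(v,x).
\]
Integration against $E_x^m(dt)$ yields
\begin{equation}
\Phi(x,m)=e_x(m)^2-\sum_v\int E^m_x(dt)E^m_v(dt')\big[U_v(m+t+t')-U_v(m+t')\big]G^{m+t+t'}(v,x).
\label{id2}
\end{equation}
Summation over $x$ at $m=0$ yields instead
\[
Y(0,t)=\sum_v\int E_v(dt')\,[U_v(t+t')-U_v(t')]\,e_v(t+t').
\]
Write the bracket as $\sum_ut_uQ_{uv}(t',t)$, where $Q_{uv}(t',t)=\int_0^1\partial_uU_v(t'+ht)\,dh$. Cut the path $t$ at $u$ by Eq.~(\ref{cut}), and translate $v$ to the origin. The result is
\begin{equation}
2\Lambda=\sum_u\int E_0(dt')\,E_u(dt_1)\,E_u^{t_1}(dt_2)\;Q_{u0}(t',t_1+t_2)\,e_0(t'+t_1+t_2).
\label{id3}
\end{equation}
The terms of the sums in Eqs.~(\ref{id2}) and (\ref{id3}) are bounded by $Cg(v-x)^2$ and $Cg(u)^2$.

\section{General Relations at Finite Temperature}

\subsection{Comparison with the ground state}

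We compare the system at $(r,T)$ with the ground state at a reference value $r'>r_c$. Put $\Delta=r-r'$. In this section unlabeled quantities refer to $r'$, and we assume
\begin{equation}
\chi_T\le T^{-2},\qquad T^2\chi\to0 .
\label{ass}
\end{equation}
Let $y_j=(\mathbf 0,jN)$. For a function $F$ on $\mathbb Z^4$ write $\tilde F=\sum_jF(\cdot+y_j)$. Functions on the ring are identified with periodic functions, and their norms are taken over one period.

Let $G_L=G\one_{[x]\ge L}$. Then
\begin{equation}
\|G_T\|_2^2\le C\left(1+T\chi_T^{1/2}\right)\le C,\qquad
\|\tilde G_L\|_2^2\le C\left(L^{1-z}+T\chi^{1/2}\right).
\label{l2}
\end{equation}
The first bound follows from $\hat G_T\le\min(\chi_T,1/\epsilon)$ and $T\sum_{\omega\ne0}|\omega|^{-1/z}\le C$. For the second, $\|\tilde G_L\|_2^2\le\|G_L\|_2^2+\sum_{j\ne0}(G*G)(y_j)$. Also $(G*G)(\mathbf 0,\tau)\le C\min(|\tau|^{-1+1/z},\chi|\tau|^{-\theta})$, whose integral over $\tau$ is $C\chi^{1/2}$.

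A path on the ring unfolds to a path on $\mathbb Z^4$, as in the studies of tori \cite{torus}. In a periodic environment $m$ its rate is $U^T_v(m+\tilde t)$. This exceeds the ground state rate $U_v(m+t)$ by
\[
H_v(m,t)=\Delta+2\lambda D(v,m+\tilde t)+I_v(m,t),
\]
where
\[
D(v,m)=\varrho^T_v(m)-\varrho_v(m),\qquad I_v(m,t)=U_v(m+\tilde t)-U_v(m+t).
\]
The term $D$ is the change in the medium. The term $I$ is the interaction of the path with its own periodic images. Equation (\ref{duh}) becomes
\begin{equation}
G_T^m(x,x')=\sum_jG^m(x,x'+y_j)-\sum_vP^m_{xv}\left[H_v(m,t)\,G_T^{m+\tilde t}(v,x')\right].
\label{star}
\end{equation}
Setting $m=0$, summing over $x'$ and reversing the path gives
\begin{equation}
\chi_T^{-1}-\chi^{-1}=E_0\left[H_0(0,t)\,e^T_0(\tilde t)\right].
\label{mass}
\end{equation}
Setting $x'=x$ gives a closed linear equation for the bounded function $D$. Its solution is
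\begin{equation}
D=\frac n2\,(1+n\lambda A_T)^{-1}\left(S-\Delta\,A_T1\right),
\label{D}
\end{equation}
where
\begin{align}
(A_TF)(x,m)&=\sum_vP^m_{xv}\left[F(v,m+\tilde t)\,G_T^{m+\tilde t}(v,x)\right],\nonumber\\
S(x,m)&=\sum_{j\ne0}G^m(x,x+y_j)-\sum_vP^m_{xv}\left[I_v(m,t)\,G_T^{m+\tilde t}(v,x)\right].\label{S}
\end{align}
The inverse is a convergent series, since $\|A_T\|\le\|\tilde G\|_2\|G_T\|_2\le C$.

Put $\Omega(u)=G(u)\sum_{j\ne0}R(u-y_j)$. Equations (\ref{cut}), (\ref{lip}) and (\ref{conv}) give
\begin{equation}
P^m_{xv}[|I_v|]\le(G*\Omega)(v-x),\qquad E_0[|I_0|]\le\|\Omega\|_1\le C\lambda T^\theta .
\label{om}
\end{equation}
Hence $|S|\le CT^\theta$. Uniformly in the sites and in $m$,
\begin{equation}
|D|+\Big|G^m_T(x,x')-\sum_jG^m(x,x'+y_j)\Big|\le C\left(|\Delta|+T^\theta\right).
\label{rough1}
\end{equation}
Since $E_0[1-e^T_0(\tilde t)]\le2\lambda\|\tilde G\|_2\|G_T\|_2$, we also have
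\begin{equation}
\chi_T^{-1}-\chi^{-1}=[1+O(\lambda)]\,\Delta+O(\lambda T^\theta).
\label{rough2}
\end{equation}
These two estimates do not require $\Delta$ to be small.

\subsection{Approach to the critical point}

Consider any sequence of systems, indexed by $k$, with $T\to0$ and $r,r'\to r_c$, for which Eq.~(\ref{ass}) holds. We allow $T=0$ with $r>r_c$. In that case $\tilde t=t$ and $S=I=0$.

Let $\Gamma_k(u)=G(u)+G_T(u)\one_{|\tau|\le N/2}$, where $\tau$ is the time coordinate of $u$. For environments we write $m_k\Rightarrow m$ if $m_k\to m$ at each site and, for every $x$,
\begin{equation}
\lim_{L\to\infty}\limsup_k\sum_{[u]\ge L}\Gamma_k(u-x)\,m_k(u)=0 .
\label{tail}
\end{equation}
Call a sequence of functions $F_k(x,m)$ {\em regular} if it is uniformly bounded and $F_k(x,m_k)$ tends to a limit $F(x,m)$ whenever $m_k\Rightarrow m$. For functions of the system at temperature $T$, only periodic $m_k$ are considered.

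The functions $\Gamma_k$ have a positive pointwise limit, so $\Rightarrow$ is the $\ell^1$ convergence of all the products $\Gamma_k(\cdot-x)m_k$. Suppose that random environments converge in their finite dimensional distributions and obey Eq.~(\ref{tail}) in mean. By Skorokhod's theorem they can then be realized so that $\Rightarrow$ holds almost surely. Consequently the averages of regular functions converge. We use this repeatedly.

{\em i) Correlation functions.} For finitely supported $m$, $G^m$ converges to its value at $(r_c,0)$ by monotonicity. By Eqs.~(\ref{rough1}) and (\ref{lip}), $G_T^{\tilde m}$ has the same limit. Equations (\ref{lip}) and (\ref{tail}) control the truncation of a general environment. So $G^m$ and $G^m_T$ are regular, with the same limit.

It follows that $U_v(m_k+h\one_u)$ converges for each $h\ge0$. Its second derivative in $h$ is a third cumulant of $\varrho$, which is bounded by (a) and (b). Hence $\partial_uU_v$ is regular.

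The weight of each path converges, and so does the total mass of $P^{m_k}_{xv}$. By Scheff\'e's lemma $P^{m_k}_{xv}$ converges in total variation. Its analog on the ring has the same limit.

{\em ii) The functions $e$ and $e^T$.} Interleave the two sequences. For finitely supported $m$, let $d(x,m)$ be the difference between the upper and lower limits. By Eq.~(\ref{elip}), $d\le C\lambda\|m\|_1$.

In Eq.~(\ref{elace}) the distant $v$ contribute uniformly little. This is because $R*m$ has bounded $\ell^1$ norm and $G_T\le Cg+o(1)$ for $|\tau|\le N/2$. Fatou's lemma now gives $d\le|\mathcal L|d$, where $|\mathcal L|$ is the critical operator with its bracket replaced by the modulus. This is a contraction, so $d=0$. By Eq.~(\ref{elip}), $e$ and $e^T$ are regular with the same limit. Interleaving two sequences of systems shows that the limit does not depend on the sequence.

{\em iii) Paths with a free end.} For finitely supported $\varphi\ge0$, Eq.~(\ref{duh}) with rates $U+\varphi$ and $U$ gives
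\begin{equation}
E^m_x[e^{-\varphi\cdot t}]=e_x(m)-\sum_u\varphi_u\,P^m_{xu}\left[e^{-\varphi\cdot t}\,e_u(m+t)\right].
\label{lap}
\end{equation}
The right side converges when $m_k\Rightarrow m$. We have $E^m_x[\tilde t_u]\le\tilde G(u-x)$, so Eq.~(\ref{l2}) gives Eq.~(\ref{tail}) in mean for $\tilde t$ and for $t\le\tilde t$. Also $\tilde t_u-t_u\to0$ in mean. So under $E_x^{m_k}$ both $t$ and $\tilde t$ converge in law, in the sense $\Rightarrow$, to the same limit. Its law, again written $E^m_x$, is the analog of the infinite self-avoiding walk \cite{Lawler}.

{\em iv) The operators $A$ and $A_T$.} The terms with $[v-x]\ge L$ have total norm at most $C\|\tilde G_L\|_2$. The other terms converge by i). So both operators preserve regularity, and they act in the same way on the limits. The same holds for $(1+n\lambda A)^{-1}$ and $(1+n\lambda A_T)^{-1}$.

It follows that $\Phi$ and $\Theta$ are regular. By Eq.~(\ref{id1}), the limits $a$ and $\lambda_R$ exist.

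\subsection{Winding paths}

Assume now also that $T>0$ and that $\chi T^\sigma$ is bounded below. Fix $j\ne0$ and put $y=y_j$. By Eq.~(\ref{long}), $G(y)\ge cg(y)$ and $G(y+u)/G(y)\to1$ for each $u$. The key step is that the two ends of a winding path become independent.

\medskip\noindent{\bf Factorization.} {\em Let $m_k\Rightarrow m$ and $m_k(\cdot+y)\Rightarrow m'$. Under $P^{m_k}_{x,x'+y}/G(y)$, the triple $(t,\,t(\cdot+y),\,\tilde t)$ converges in law, in the sense $\Rightarrow$, to $(t',\,t'',\,t'+t'')$. The law of $(t',t'')$ is $E^m_x\otimes E^{m'}_{x'}$.}
\medskip

We first prove the convergence of the total mass,
\begin{equation}
G^{m_k}(x,x'+y)/G(y)\to e_x(m)\,e_{x'}(m').
\label{fac}
\end{equation}
Every site is far from one of the two ends. So Eq.~(\ref{decay}) gives
\begin{equation}
G(u-x)\,G(x'+y-u)\le C\,G(y)\left[G(u-x)+G(u-y-x')\right].
\label{ends}
\end{equation}
By Eqs.~(\ref{lip}), (\ref{tail}) and (\ref{ends}), it is enough to take $m_k=m+m_0$, where $m_0=m'(\cdot-y)$ and $m,m'$ are finitely supported.

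In Eq.~(\ref{lace}) we have $|\Psi(x,u)|\le Cg(u)^3$. By Eq.~(\ref{conv}), distant $u$ contribute a uniformly small multiple of $G(y)$. If $m'=0$, Eq.~(\ref{fac}) follows, because $\sum_u\Psi(x,u)=e_x(m)$.

This special case, read from the other end, gives $G^{m_0}(u,x'+y)/G(y)\to e_{x'}(m')$ for each $u$. Summing Eq.~(\ref{lace}) over its endpoint gives $\sum_u\Psi(x,u)e_u(m_0)=e_x(m+m_0)$. By Eq.~(\ref{elip}) the effect of $m_0$ on both sides vanishes, so $\sum_u\Psi(x,u)\to e_x(m)$. Equation (\ref{lace}) now gives Eq.~(\ref{fac}) in general.

Next take finitely supported $\varphi,\varphi'\ge0$ and put $\varphi''=\varphi'(\cdot-y)$. Define $K^m(x)=P^m_{x,x'+y}[e^{-\varphi''\cdot t}]$. Equation (\ref{duh}), used once from each end, gives
\begin{align*}
K^m(x)&=G^m(x,x'+y)-\sum_u\varphi''_u\,P^m_{x'+y,u}\left[e^{-\varphi''\cdot t}\,G^{m+t}(u,x)\right],\\
P^m_{x,x'+y}\left[e^{-(\varphi+\varphi'')\cdot t}\right]&=K^m(x)-\sum_u\varphi_u\,P^m_{xu}\left[e^{-(\varphi+\varphi'')\cdot t}\,K^{m+t}(u)\right].
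\end{align*}
Divide by $G(y)$. The sums are finite and the integrands are bounded. The measures on the right converge in total variation, after translation in the first line. By Eqs.~(\ref{fac}) and (\ref{lap}), the first line tends to $e_x(m)E^{m'}_{x'}[e^{-\varphi'\cdot t}]$. The second then tends to $E^m_x[e^{-\varphi\cdot t}]\,E^{m'}_{x'}[e^{-\varphi'\cdot t}]$.

Finally, Eqs.~(\ref{cut}) and (\ref{ends}) bound the mean of $t_u$ by $C[G(u-x)+G(u-y-x')]$. This gives tightness, the tail condition for $\tilde t$, and $\tilde t_u-t_u-t_{u+y}\to0$ in mean. The factorization is proved.

\subsection{The two thermal terms}

Let $w=\sum_{j\ne0}G(y_j)$, which is of order $T^\theta$. We show that
\begin{equation}
S/w\ \text{ is regular with the same limit as }\Phi,\qquad
E_0\left[I_0(0,t)\,e^T_0(\tilde t)\right]/w\to2\lambda_R .
\label{two}
\end{equation}

By Eq.~(\ref{conv}), $\Omega/T^\theta$ is concentrated within distance $L$ of the points $y_j$ with $0<|j|\le L$. The $\ell^1$ error vanishes as $k\to\infty$ and then $L\to\infty$. By Eqs.~(\ref{om}) and (\ref{l2}), only endpoints of the form $v+y_j$ with bounded $v$ and $j\ne0$ matter in the second sum of Eq.~(\ref{S}). For such an endpoint, periodicity gives
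\[
I_{v+y_j}(m_k,t)=U_v(m_k+\tilde t)-U_v\big(m_k+t(\cdot+y_j)\big).
\]
This is a bounded function, plus $2\lambda t_v$, plus a term that vanishes in mean. It is uniformly integrable, because $P^m_{x,v+y_j}[t_v^2]\le CG(y_j)$ by Eq.~(\ref{cut}).

The factorization therefore applies. The term with endpoint $v+y_j$, divided by $G(y_j)$, has the same limit as the term $v$ of Eq.~(\ref{id2}). Also $G^{m_k}(x,x+y_j)/G(y_j)\to e_x(m)^2$. These limits do not depend on $j$, which proves the first statement.

For the second statement write
\[
I_0(0,t)=\sum_{j\ne0}\sum_ut_{u+y_j}\,Q_{u0}(t,\tilde t-t).
\]
The term $(j,u)$ contributes at most $G(u+y_j)R(u)$, so only bounded $j$ and $u$ matter. Cut the path at $u+y_j$. The first piece is a winding path. By the factorization, its ends $(t',t_1)$ have the limit law $E_0\otimes E_u$ after division by $G(y_j)$. The second piece has a free end. Translated back by $y_j$, it has the limit law $E^{t_1}_u(dt_2)$ by iii), and its mean local time near the untranslated origin vanishes. Thus $t\Rightarrow t'$ and $\tilde t\Rightarrow t'+t_1+t_2$. The limit is that of the term $u$ of Eq.~(\ref{id3}), which completes the proof of Eq.~(\ref{two}).

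By Eqs.~(\ref{id1}) and (\ref{two}), the part of $D$ in Eq.~(\ref{D}) that comes from $S$ is $\frac n2w$ times a regular function with the same limit as $\Theta$. In Eq.~(\ref{mass}) it contributes $n\lambda_Rw$, by Eq.~(\ref{id1}). The images contribute $2\lambda_Rw$. Hence
\begin{align}
\chi_T^{-1}(r)-\chi^{-1}(r')&=a\Delta+(n+2)\lambda_R\,w+o(|\Delta|+T^\theta),\label{M1}\\
\langle\varrho_0\rangle_{r,T}-\langle\varrho_0\rangle_{r',0}&=a_1\Delta+\frac n2\,a\,w+o(|\Delta|+T^\theta).\label{M2}
\end{align}
The coefficients of $\Delta$ converge by Section V\,B, to limits that do not depend on the sequence. In particular both equations hold for $T=0$ with $w=0$. That case identifies the first coefficient as $a$. The value of $a_1$ will not be needed.

\section{Non-Fermi Liquid Behavior}

\subsection{N\'eel line}

Fix $p=(\theta+2)/2$, so that $\theta<p<2$, and take $r'=r_c+T^\theta$. By Eq.~(\ref{mf}) the conditions on $\chi$ are met, and by Eqs.~(\ref{decay}) and (\ref{long}), $w=W(0,T)[1+o(1)]$.

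Equation (\ref{rough2}) gives $\chi_T^{-1}=[1+O(\lambda)]\delta+O(T^\theta)$ as long as $\chi_T\le T^{-2}$. By continuity there is a point $r_*=r_c+O(T^\theta)$ at which $\chi_T=\chi_*\equiv T^{-p}$. For $r\ge r_*$ and $\delta=O(T^\theta)$, Eq.~(\ref{M1}) gives
\begin{equation}
\chi_T^{-1}=a\delta+(n+2)\lambda_RW(0,T)+o(T^\theta).
\label{eos}
\end{equation}
Since $T^p=o(T^\theta)$, the difference $r_c-r_*$ is given by the right side of Eq.~(\ref{R1}).

Below $r_*$ lies the region of classical critical fluctuations, where our expansions need not converge. We cross it by proving
\begin{equation}
r_*-5/\chi_*\le r_c(T)\le r_* .
\label{win}
\end{equation}

First we bound $M_2=\sum_x|\mathbf x|^2G_T(x)$ at $r_*$. Equation (\ref{res}) gives $M_2(r-\kappa)\le M_2(r)(1-\kappa\chi_T)^{-2}$, and so $-d\ln M_2/dr\le2\chi_T$. With Eq.~(\ref{l2}) it also gives $d\chi_T^{-1}/dr\ge1-C\lambda$ for $r\ge r_*$. Integrating from $r=1$ we find $M_2\le C\chi_*^{2+C\lambda}$. For small $\lambda$ this implies $M_2/\chi_*=o(N^2)$, because $p<2$.

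Let $b$ be the indicator of the cylinder $|\mathbf x|_\infty\le N$, and $\beta=b/\|b\|_2$. Starting from $r_*$, lower $r$ by $\kappa\le5/\chi_*$ inside the cylinder only. Put $F(\kappa)=(\beta,G_\kappa\beta)$. Then
\[
F(0)\ge\chi_*-C(\chi_*M_2)^{1/2}/N\ge\chi_*/2 .
\]

Suppose that $\chi_T<\infty$ at $r_*-5/\chi_*$. The correlation function there dominates $G_\kappa$, so $F$ is finite. It also obeys the infrared bound. Its modes with $\omega=0$ and $q\le1/N$ contribute at most $CT^2$ at each of the $O(N^4)$ sites of the cylinder. Its other modes have squared $\ell^2$ norm at most $C(1+TN)$. Therefore $B\le C$ in Eq.~(\ref{ric}).

Let $\eta=G_\kappa\beta$. We have $\|b\eta\|_2\ge F\ge\chi_*/2$. The first inequality of Eq.~(\ref{ric}) then gives
\[
\|\eta\|_2\le\chi_*\left(1+\kappa\|b\eta\|_2\right)\le7\|b\eta\|_2 .
\]
The second gives, for small $\lambda$,
\[
F'\ge\|b\eta\|_2^2-C\lambda\|\eta\|_2^2\ge F^2/2 .
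\]
So $F$ diverges at some $\kappa\le4/\chi_*$. This is a contradiction, and Eq.~(\ref{win}) follows.

This proves Eq.~(\ref{R1}). Equation (\ref{R4}) follows from Eq.~(\ref{eos}) and from $\chi_T^{-1}\le T^p$ for $r\le r_*$.

The shift exponent is therefore $\psi=z/(z+1)$. The term linear in $T$ assumed in Ref.~\cite{C96} is absent in this model. For the antiferromagnet,
\begin{equation}
T_N\sim2\pi Z\left[\frac{2a|\delta|}{(n+2)\,\zeta(3/2)\,\lambda_R}\right]^{2/3}\qquad(z=2).
\end{equation}

\subsection{Free energy}

For $0\le\delta\le MT^\sigma$ take $r'=r+T^\theta$. We have $\chi_T\le\chi_*$ because $r_*<r_c$, so all conditions of Section V hold. Equations (\ref{decay}) and (\ref{long}) give $w=W(\delta,T)[1+o(1)]$.

Subtract from Eq.~(\ref{M2}) its $T=0$ version with the same $r$ and $r'$, which extends to $r=r_c$ by continuity. The term $a_1\Delta$ cancels and Eq.~(\ref{R2}) follows. The convergence is uniform, since the sequence was arbitrary. Integration gives
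\begin{equation}
f(\delta,T)-f(\delta,0)=f(0,T)-f(0,0)+\frac{n\,T^{(3+z)/z}}{2Z^{3/2}}\left[\int_0^{a\delta/T^\sigma}\!\!X(\mu)\,d\mu+o(1)\right].
\label{free}
\end{equation}
The coupling has dropped out, apart from the scale factors $a$ and $Z$. The crossover takes place at $T_c=(a\delta)^{z/2}$, so $\nu z=z/2$.

The scaling form $f\propto\delta^{2-\alpha}f_0(T/T_c)$ of Ref.~\cite{C96} makes the left side of Eq.~(\ref{R2}) proportional to $T^{(1-\alpha)\sigma}$ at fixed $T/T_c$. We must therefore have
\[
2-\alpha=(3+z)/2=\nu(d+z)
\]
at every fixed value of $T/T_c$, however small. The thermal free energy does not change to mean-field scaling below the coherence line.

For $z=2$, $X(\mu)\sim1/(24\sqrt\mu)$ at large $\mu$. The last term of Eq.~(\ref{free}) then takes the Fermi liquid form $nT^2\sqrt{a\delta}/24Z^{3/2}$.

\subsection{Order parameter susceptibility}

The same subtraction in Eq.~(\ref{M1}) gives Eq.~(\ref{R3}), and completes the proof of the theorem. At the critical coupling,
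\begin{equation}
\chi_T\sim\frac{Z^{3/2}}{(n+2)\lambda_RX(0)}\;T^{-1-1/z}\qquad(\delta=0).
\end{equation}

Let $\tilde\gamma$ be the susceptibility exponent of the thermal transition. References \cite{C96,C11} predict the power $\tilde\gamma(1/\psi-1/\nu z)+1/\nu z$, which here is $\tilde\gamma(\theta-\sigma)+\sigma$. This equals $\theta$ only if $\tilde\gamma=1$. The accepted values are $1.24$ for $n=1$ and $1.32$ for $n=2$.

Equation (\ref{R4}) shows why $\tilde\gamma$ does not appear. On the scale $T^\theta$ the inverse susceptibility is linear in $\delta$ all the way to the N\'eel line. Any other power law is confined to a strip of vanishing relative width, and the trajectory $\delta=0$ stays outside it.

\subsection{Resistivity at the critical point}

Let $\delta\ge0$ with $a\delta/T^\sigma\to\mu$, and keep $r'=r+T^\theta$. In Eq.~(\ref{star}) take $m=0$, $x=0$ and $x'=(\mathbf 0,\tau)$, with $\tau T\to s\in(0,1)$. The last term is at most
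\[
CT^\theta(G*G_T)(x')+(\Omega*G*G_T)(x').
\]
By Eqs.~(\ref{l2}) and (\ref{rough1}), $G*G_T$ is bounded and tends to zero far from the points $y_j$. Since $\Omega$ is concentrated near these points, both terms are $o(T^\theta)$. Equations (\ref{long}) and (\ref{gauss}) give
\begin{equation}
T^{-\theta}G_T(\mathbf 0,\tau)\to Z^{-3/2}\int_0^\infty\frac{dx}\pi\,\mathcal A_\mu(x)\,\frac{\cosh[x(\frac12-s)]}{\sinh(x/2)} .
\label{local}
\end{equation}

Let $\chi''(\omega)\ge0$ be any local spectral function which reproduces this correlation function,
\[
G_T(\mathbf 0,\tau)=\int_0^\infty\frac{d\omega}{\pi}\,\chi''(\omega)\,\frac{\cosh[\omega(N/2-\tau)]}{\sinh(\omega/2T)},\qquad0<\tau<N .
\]
Regard $T^{-\theta}\chi''(\omega)\,d\omega/\sinh(\omega/2T)$ as a measure in $x=\omega/T$, and symmetrize it. Equation (\ref{local}) says that its moment generating function converges on $(-\frac12,\frac12)$. So the measure converges weakly, to $Z^{-3/2}\mathcal A_\mu(x)\,dx/\sinh(x/2)$ on $x\geq0$.

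When the scattering does not conserve momentum, the Born resistivity used in Ref.~\cite{C96} is, for a constant form factor,
\[
\Delta\rho=\frac{\rho_0}{T}\int_0^\infty\frac{\omega\,\chi''(\omega)\,d\omega}{4\sinh^2(\omega/2T)} .
\]
This is $\rho_0T^\theta$ times the integral of the bounded continuous function $x/4\sinh(x/2)$ against the measure above. Therefore
\begin{equation}
\Delta\rho\sim\frac{\rho_0T^\theta}{Z^{3/2}}\int_0^\infty\frac{x\,\mathcal A_\mu(x)\,dx}{4\sinh^2(x/2)} .
\end{equation}
At $\delta=0$ the integral is $\pi\theta X(0)/2$, and for the antiferromagnet $\Delta\rho\propto T^{3/2}$. The divergence of the static susceptibility adds no further power of $T$.

\section{Discussion and Conclusions}

For the weakly coupled action (\ref{action}), we have shown that the self-consistent equations of spin fluctuation theory become exact as the critical point is approached. The condition is that their parameters be the ground state quantities (\ref{const}). The N\'eel line, the susceptibility, the $\delta$ dependence of the free energy and the local spectrum are then all fixed by $a$, $Z$ and $\lambda_R$. For example, the function $X$ cancels between Eqs.~(\ref{R2}) and (\ref{R3}). Across the coherence line one has
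\[
\frac{\chi_T^{-1}(\delta)-\chi^{-1}(\delta)}{\langle\varrho_0\rangle_{\delta,T}-\langle\varrho_0\rangle_{\delta,0}}\to\frac{2(n+2)}{n}\,\frac{\lambda_R}{a}.
\]

The central premise of Ref.~\cite{C96}, that $\psi\ne\nu z$, is thus a theorem for this model. Its three conclusions listed in the Introduction do not hold here. The predictions of Refs.~\cite{Moriya,Millis,Sachdev,Zhu} for these quantities do hold, with the amplitudes identified above.

The result has limits. The coupling must be small, although it is held fixed as $T\to0$. Fact (b) restricts us to easy axis and easy plane order. The damping is independent of momentum, so our $z=3$ is not the kernel $|\omega|/q$ of an itinerant ferromagnet. We have not determined the $\delta$ independent term in Eq.~(\ref{free}), nor treated the limit $T\to0$ at fixed $\delta$. The resistivity is exact in the spin fluctuations, but it rests on the Born formula and does not cover clean metals with hot lines \cite{hot}. Finally, the theorem does not decide whether Eq.~(\ref{action}) describes a given compound. A N\'eel line that stays linear as $T\to0$ would have to come from physics outside the weakly coupled three dimensional model.

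\end{document}
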